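\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ab}{\mathbf a}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\numberwithin{equation}{section}

\title[Multiscale functional inequalities: Critical fields]{Multiscale functional inequalities in probability:\\ Positive correlations and critical fields}
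\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiscale functional inequalities bound the variance of a nonlinear function of a correlated random field in terms of its local derivatives. They are known for Gaussian fields and for localized transformations of product structures. We extend the theory to Gibbs measures at a critical point. We first show that every FKG measure satisfies an analogue of the Gaussian covariance identity, with a nonnegative kernel whose marginals are explicit. We deduce Brascamp--Lieb inequalities whose weight is the two-point function of the field itself. They hold for the critical Ising model in every dimension, with a supremum of the derivative over sparse modifications. The supremum can be removed for the critical Ising model in dimensions $d=2$ and $d\ge5$, and for its random-cluster representation in every dimension. The derivatives are measured in $L^p$, with $p$ logarithmic in the scale. Some such change is necessary, since the planar critical Ising model satisfies none of the usual multiscale Poincar\'e inequalities with the oscillation, nor any with the functional derivative and an algebraic weight. As an application, in every dimension and at any contrast, the apparent conductivity of a critical Ising medium fluctuates no more than its volume fraction, up to logarithms.
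\end{abstract}

\maketitle

\section{Introduction}

Duerinckx and Gloria~\cite{DG} introduced multiscale functional inequalities in order to bring correlated media within the reach of quantitative stochastic homogenization. Their strongly correlated examples owe their correlations either to an underlying Gaussian field or to rare large inclusions. A binary mixture at its critical point is of neither kind. This article provides functional inequalities with the correct scaling for such media. The hidden product structure of~\cite{DG} is replaced by positive correlations.

\subsection{Multiscale functional inequalities at a critical point}

Let $A=(A_x)_{x\in\Z^d}$ be a centered Gaussian field with covariance $\Cc$, and let $A'$ be an independent copy. The covariance identity
\begin{equation}\label{i:gauss}
\Cov[Y;Z]=\sum_{x,y}\Cc(x,y)\int_0^1\E\big[\partial_xY(A)\,\partial_yZ(tA+\sqrt{1-t^2}A')\big]\,dt,
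\end{equation}
cf.~\cite{HPA}, gives the Brascamp--Lieb type inequality
\begin{equation}\label{i:BL}
|\Cov[Y;Z]|\le\sum_{x,y}|\Cc(x,y)|\,\|\partial_xY\|_2\,\|\partial_yZ\|_2 .
\end{equation}
If $|\Cc(x,y)|\le c(|x-y|)$, estimates of this type lead to the multiscale inequalities of~\cite[Theorem~3.1]{DG} with weight $|c'|$. For non-Gaussian fields, the inequalities of~\cite{DG} mostly involve the oscillation $\partial^{\rm osc}_SZ$ of $Z$ under modifications of the field in $S$. On the lattice they read
\begin{equation}\label{i:osc}
\Var[Z]\le\sum_{k\ge0}\pi_k\,2^{-kd}\sum_{z\in\Z^d}\E\Big[\big(\partial^{\rm osc}_{\Lambda_{2^k}(z)}Z\big)^2\Big],\qquad\pi_k\ge0,\quad\sum_k\pi_k<\infty,
\end{equation}
where $\Lambda_r(z)$ is the box of radius $r$ around $z$.

Two kinds of estimates are known for the critical Ising model. The inequality of Newman~\cite{New80}, see also~\cite{BS}, is~\eqref{i:BL} with $\|\cdot\|_2$ replaced by $\|\cdot\|_\infty$. It has the right kernel, but it evaluates derivatives on the worst configuration. The Poincar\'e inequalities of Lubetzky and Sly~\cite{LS} for $d=2$ and of Bauerschmidt and Dagallier~\cite{BD} for $d\ge5$ evaluate derivatives on typical configurations, but their constant is a large power of the volume.

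We obtain the two features together. For the critical Ising model in dimension $d=2$ or $d\ge5$, and for the critical random-cluster model with $q=2$ in any dimension $d\ge2$, we prove
\begin{equation}\label{i:main}
|\Cov[Y;Z]|\le C\sum_{x,y}\Cc(x,y)\,\|\partial_xY\|_{p_{xy}}\|\partial_yZ\|_{p_{xy}},\qquad p_{xy}=C\log\tfrac1{\Cc(x,y)},
\end{equation}
where $\partial_x$ is now the discrete derivative. Linear functions show that the kernel is optimal. For the planar Ising model it is of order $|x-y|^{-1/4}$. For the Ising model in dimensions $3$ and $4$, we prove a version in which the derivative is maximized over sparse modifications of the configuration. Both statements are instances of a general criterion, Theorem~\ref{th:BL}.

The departure from the framework of~\cite{DG} cannot be avoided. By Theorem~\ref{th:no}, the critical Ising model violates~\eqref{i:osc} for every summable weight in every dimension $d\ge2$. In the plane it also violates~\eqref{i:BL}, even if $\Cc$ is replaced by an arbitrarily slowly decaying power.

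\subsection{Approach through positive correlations}

We show that~\eqref{i:gauss} has an analogue for every positive measure on $\{0,1\}^V$ that satisfies the FKG lattice condition, cf.~Theorem~\ref{th:id}. The kernel is the Green's function of a Hodge Laplacian on the edges of the cube $\{0,1\}^V$. Such a Laplacian involves one free weight for each two-dimensional face. The key observation is that the FKG lattice condition is exactly what allows one to choose these weights so that a maximum principle holds. Self-adjointness then identifies the law of the configurations at which the two derivatives are evaluated. The total mass of this law is the two-point function, and its density is controlled by the relaxation time. H\"older's inequality makes any polynomial bound on the latter harmless.

For continuous spins, the representation of covariances by the Witten Laplacian on one-forms, and its positivity for ferromagnets, are due to Helffer and Sj\"ostrand~\cite{HS}. See~\cite{Menz,ABJ} for related covariance estimates. For jump processes, intertwinings and Bochner formulas appear in~\cite{CJ,BCDP,WL}. We are not aware of an earlier maximum principle for general discrete FKG measures, nor of an earlier inequality of the form~\eqref{i:main} at a critical point.

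\subsection{Application to stochastic homogenization}

Since~\cite{NS,GO}, a basic use of functional inequalities has been to estimate the variance of the apparent conductivity $\bar\ab_L$ of a sample of side $L$. For a two-phase medium distributed as the critical Ising model $\sigma$, in any dimension $d\ge2$ and at any finite contrast, Theorem~\ref{th:hom} gives
\[\Var[\bar\ab_L]\lesssim(\log L)^{4d}\,\Var\Big[L^{-d}\sum_{x\in[0,L)^d}\sigma_x\Big].\]
In the plane the right-hand side is of order $L^{-1/4}(\log L)^8$. No knowledge of the critical exponents is needed, which matters for $d=3$.

Three limitations should be stated. We prove variance and covariance estimates, and no logarithmic Sobolev inequality. For Ising spins in dimensions $3$ and $4$, we obtain~\eqref{i:main} itself only conditionally on polynomial relaxation. We do not know whether the logarithms above are needed.

Section~\ref{sec:gen} contains the general results, Section~\ref{sec:ex} the examples and counterexamples, and Section~\ref{sec:hom} the application. The regularity estimate used there is proved in Appendix~\ref{app}.

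\subsection*{Notation}
\begin{itemize}
\item The dimension is $d\ge2$. Constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d$ and on the constants in the assumptions.
\item $\|\cdot\|_p$ is the $L^p$ norm in probability, and $\Cc(x,y):=\Cov[A_x;A_y]$.
\item Configurations with values in $\{0,1\}$ are ordered pointwise. We write $\partial_xZ$ for the value of $Z$ with $A_x$ set to $1$ minus its value with $A_x$ set to $0$.
\item A function is local if it depends on finitely many sites.
\end{itemize}

\section{Functional inequalities from positive correlations}\label{sec:gen}

\subsection{Covariance identity}

Let $V$ be finite. A strictly positive probability measure $\nu$ on $\{0,1\}^V$ is called \emph{FKG} if $\nu(\eta\vee\eta')\nu(\eta\wedge\eta')\ge\nu(\eta)\nu(\eta')$ for all $\eta,\eta'$. Equivalently, the conditional probabilities
\[q_x(\eta):=\nu[A_x=1\mid A=\eta\text{ on }V\setminus\{x\}]\]
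are nondecreasing in $\eta$. This property passes to marginals and to conditional laws, cf.~\cite[Chapter~2]{Gri}. We denote by $P_t$ the semigroup of the heat-bath dynamics, in which each site is resampled at rate one. The inverse of its spectral gap is the \emph{relaxation time}.

Let $E_x$ be the set of edges of the cube $\{0,1\}^V$ in direction $x$, and let $E:=\bigcup_xE_x$. An edge $e$ is oriented from its lower endpoint $e^-$ to its upper endpoint $e^+$. We set
\[\partial Z(e):=Z(e^+)-Z(e^-),\qquad w(e):=\frac{\nu(e^-)\nu(e^+)}{\nu(e^-)+\nu(e^+)}.\]
A function $h$ that does not depend on the site $x$ is identified with a function on $E_x$, and then
\begin{equation}\label{e:w}
\sum_{e\in E_x}w(e)h(e)=\E[q_x(1-q_x)h].
\end{equation}

\begin{theor}\label{th:id}
Let $\nu$ be FKG. There is a symmetric kernel $K:E\times E\to[0,\infty)$ such that, for all functions $Y,Z$,
\begin{equation}\label{e:id}
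\Cov[Y;Z]=\sum_{e,e'\in E}K(e,e')\,\partial Y(e)\,\partial Z(e').
\end{equation}
Its marginals $k_y(e):=\sum_{e'\in E_y}K(e,e')$ have the following properties.
\begin{enumerate}[(a)]
\item For all $x,y$, we have $\sum_{e\in E_x}k_y(e)=\Cc(x,y)$.
\item We have $k_y(e)=w(e)\int_0^\infty\partial P_tA_y(e)\,dt$, and $0\le\partial P_tA_y\le1$.
\item There is a nonnegative measure $\Gamma_y$ on increasing paths in the cube such that $k_y(e)$ is the mass of the paths through $e$. The images of $\Gamma_y$ under the initial point and under the final point are both bounded by $\nu$.
\end{enumerate}
\end{theor}

By the Cauchy--Schwarz inequality on each $E_x\times E_y$, identity~\eqref{e:id} implies
\begin{equation}\label{e:CS}
|\Cov[Y;Z]|\le\sum_{x,y}N_{xy}(Y)N_{yx}(Z),\qquad N_{xy}(Y)^2:=\sum_{e\in E_x}k_y(e)\,|\partial Y(e)|^2.
\end{equation}

\begin{rem}
In particular, every FKG measure satisfies a Poincar\'e inequality $\Var[Z]\le\sum_x\E[W_x|\partial_xZ|^2]$ with random weights $W_x\ge0$ whose mean is the susceptibility $\sum_y\Cc(x,y)$. A nonnegative kernel satisfying~\eqref{e:id} can also be assembled from martingale increments and monotone couplings, in the spirit of~\cite{CCKR}. That construction gives no control on the density of the marginals, which is the content of~(b).
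\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:id}]
There are three steps.

\step1 A Hodge Laplacian with a maximum principle.\\
Equip $\R^E$ with the scalar product $\langle\omega,\omega'\rangle=\sum_ew(e)\omega(e)\omega'(e)$. The adjoint of $\partial:L^2(\nu)\to\R^E$ is
\[\partial^*\omega(\eta)=\frac1{\nu(\eta)}\Big(\sum_{e:\,e^+=\eta}w(e)\omega(e)-\sum_{e:\,e^-=\eta}w(e)\omega(e)\Big),\]
and $P_t=\exp(-t\partial^*\partial)$ by~\eqref{e:w}.

Consider a two-dimensional face $F$ of the cube, with directions $x,y$. Label its corners by the values at $(x,y)$, and its edges by
\[e_1:00\to10,\qquad e_2:10\to11,\qquad e_3:00\to01,\qquad e_4:01\to11.\]
Write $w_i=w(e_i)$. For $e\in E_z$ we have $w(e)/\nu(e^-)=q_z$ and $w(e)/\nu(e^+)=1-q_z$. The FKG property thus gives
\begin{equation}\label{e:four}
\frac{w_3}{\nu_{00}}\le\frac{w_2}{\nu_{10}},\qquad\frac{w_1}{\nu_{00}}\le\frac{w_4}{\nu_{01}},\qquad\frac{w_2}{\nu_{11}}\le\frac{w_3}{\nu_{01}},\qquad\frac{w_4}{\nu_{11}}\le\frac{w_1}{\nu_{10}}.
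\end{equation}
Multiplying these inequalities by $w_1,w_3,w_4,w_2$ respectively, we find
\begin{equation}\label{e:kappa}
\kappa_F:=\max\Big\{\frac{w_1w_3}{\nu_{00}},\frac{w_2w_4}{\nu_{11}}\Big\}\le\min\Big\{\frac{w_1w_2}{\nu_{10}},\frac{w_3w_4}{\nu_{01}}\Big\}.
\end{equation}
Let $H$ be the self-adjoint operator on $\R^E$ defined by
\[\langle\omega,H\omega\rangle:=\|\partial^*\omega\|_2^2+\sum_F\kappa_F\big(\omega(e_1)+\omega(e_2)-\omega(e_3)-\omega(e_4)\big)^2,\]
and set $Q(e,e'):=\langle\one_e,H\one_{e'}\rangle$. Two distinct edges belong to at most one common face, and they do belong to one if they share an endpoint. Hence the only possibly nonzero off-diagonal entries are, for each face,
\begin{equation}\label{e:entries}
\begin{gathered}
Q(e_1,e_3)=\frac{w_1w_3}{\nu_{00}}-\kappa_F,\qquad Q(e_2,e_4)=\frac{w_2w_4}{\nu_{11}}-\kappa_F,\\
Q(e_1,e_2)=\kappa_F-\frac{w_1w_2}{\nu_{10}},\qquad Q(e_3,e_4)=\kappa_F-\frac{w_3w_4}{\nu_{01}},\\
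Q(e_1,e_4)=Q(e_2,e_3)=-\kappa_F .
\end{gathered}
\end{equation}
They are all nonpositive by~\eqref{e:kappa}. Therefore $\exp(-tH)$ has nonnegative entries for $t\ge0$.

The operator $H$ is positive definite. Indeed, if $\langle\omega,H\omega\rangle=0$, then the circulation of $\omega$ around each face vanishes. The sum of $\omega$ along an increasing path from the zero configuration then depends only on its endpoint, so that $\omega=\partial Z$ for some $Z$. As $\partial^*\omega=0$, this forces $\omega=0$.

\step2 Proof of~\eqref{e:id}, (a), and (b).\\
Gradients have no circulation, so $H\partial=\partial\partial^*\partial$, and thus
\begin{equation}\label{e:inter}
\partial P_t=\exp(-tH)\,\partial.
\end{equation}
Since $\Cov[Y;Z]=\int_0^\infty\langle\partial Y,\partial P_tZ\rangle\,dt$, identity~\eqref{e:id} holds with the symmetric nonnegative kernel
\[K(e,e'):=\int_0^\infty\langle\one_e,\exp(-tH)\one_{e'}\rangle\,dt.\]
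As $\partial A_y=\one_{E_y}$, the choice $Y=A_x$, $Z=A_y$ gives~(a). By~\eqref{e:inter} we have $\partial P_tA_y=\exp(-tH)\one_{E_y}\ge0$, which gives the formula in~(b). The upper bound follows from $0\le P_tA_y\le1$.

\step3 Proof of (c).\\
View $k_y$ as a nonnegative flow on the oriented cube. By~\eqref{e:id} with $Y=\one_{\{\eta\}}$ and $Z=A_y$, its net inflow at $\eta$ is $\nu(\eta)(\eta_y-\E[A_y])$, which has absolute value at most $\nu(\eta)$. The oriented cube has no directed cycle. The flow is therefore a nonnegative combination of directed paths that start where the net inflow is negative and end where it is positive. This proves~(c).
\end{proof}

\subsection{Criteria for multiscale inequalities}

We now consider fields indexed by $I=\Z^d\times\{1,\ldots,m\}$, which covers both site and bond models. For $x,y\in I$, let $|x-y|$ be the sup-distance between their components in $\Z^d$. Set $\Lambda_r(x):=\{y\in I:|x-y|\le r\}$, and let $\Lambda_r$ be the box around the origin.

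An \emph{FKG field} is a stationary field $A\in\{0,1\}^I$ whose finite marginals are FKG, with $\kappa_0\le q_x\le1-\kappa_0$ for some fixed $\kappa_0>0$. For finite $S\subset I$ and $i\in\{0,1\}$, let $\mu^i_S$ be the limit, as $T\uparrow I$, of the law of $A|_S$ given that $A\equiv i$ on $T\setminus S$. These limits exist by monotonicity and are FKG. Any conditional law of $A|_S$ given sites outside $S$ lies stochastically between $\mu_S^0$ and $\mu_S^1$, and its functions $q_x$ lie between theirs. We use two conditions.
\begin{enumerate}
\item[(M)] \emph{Algebraic mixing:} for some $a\in(0,\frac12]$ and all $x,r$,
\[\mu^1_{\Lambda_r(x)}[A_x=1]-\mu^0_{\Lambda_r(x)}[A_x=1]\lesssim(1+r)^{-a}.\]
\item[(R)] \emph{Polynomial relaxation:} for some $b\ge0$, the relaxation times of $\mu^0_{\Lambda_r}$ and $\mu^1_{\Lambda_r}$ are $\lesssim(1+r)^b$.
\end{enumerate}
The exponent $a$ may be arbitrarily small and $b$ arbitrarily large. Neither affects the scaling of the resulting inequalities.

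\begin{defin}
Let $\gamma:=a/4$ and $R\ge1$. Two configurations are \emph{$R$-close} if they differ on at most $r^{d-\gamma}$ sites of $\Lambda_r(z)$, for all $z$ and all integers $r\ge R$. The \emph{stable derivative} is
\[\partial_x^RZ(A):=\sup\{|\partial_xZ(A')|:A'\text{ is $R$-close to }A\}.\]
\end{defin}

\begin{theor}\label{th:BL}
Let $A$ be an FKG field satisfying \emph{(M)}.
\begin{enumerate}[(i)]
\item For all $L,R\ge1$, all $p\ge2$, and all functions $Y,Z$ of $A|_{\Lambda_L}$,
\begin{equation}\label{e:stable}
|\Cov[Y;Z]|\le\sum_{x,y}\Cc(x,y)^{1-\frac2p}\|\partial^R_xY\|_p\|\partial^R_yZ\|_p+CL^{3d}e^{-\sqrt R}\|Y\|_\infty\|Z\|_\infty.
\end{equation}
\item If \emph{(R)} also holds, there is $p_0<\infty$ such that, for all local functions $Y,Z$ and any choice of exponents $p_{xy}\ge2p_0$,
\begin{equation}\label{e:plain}
|\Cov[Y;Z]|\lesssim\sum_{x,y}\Cc(x,y)^{1-\frac{p_0}{p_{xy}}}\,\|\partial_xY\|_{p_{xy}}\|\partial_yZ\|_{p_{xy}}.
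\end{equation}
In particular, the choice $p_{xy}=2p_0\log\frac1{\Cc(x,y)}$ gives~\eqref{i:main}.
\end{enumerate}
\end{theor}

\begin{rem}\label{rem:ms}
Suppose that $\Cc(x,y)\lesssim(1+|x-y|)^{-\beta}$ with $\beta>0$, and set $p(\ell):=2p_0\log(3+\ell)$. Choosing $p_{xy}=p(|x-y|)$ in~\eqref{e:plain}, we get
\[|\Cov[Y;Z]|\lesssim\int_0^\infty\sum_{z\in\Z^d}\Big(\sum_{x\in\Lambda_\ell(z)}\|\partial_xY\|_{p(\ell)}\Big)\Big(\sum_{y\in\Lambda_\ell(z)}\|\partial_yZ\|_{p(\ell)}\Big)\frac{\pi(\ell)\,d\ell}{(\ell+1)^{d}}\]
with $\pi(\ell)=(\ell+1)^{-\beta-1}$. This is the weight in the multiscale Poincar\'e inequality of~\cite{DG} for a Gaussian field with the same covariance.
\end{rem}

Each part of the theorem rests on a lemma. The first one compares $A$ with fields of finite range of dependence.

\begin{lem}\label{lem:block}
Assume \emph{(M)}. Partition $I$ into cubic blocks of side $s$, and let $U$ be a union of $N$ blocks. For $i\in\{0,1\}$, let $A^i$ be the field on $U$ whose restrictions to the blocks $S$ are independent with laws $\mu_S^i$. There is a coupling with $A^0\le A\le A^1$ on $U$. Moreover, for all $T\subset U$ and $t\ge Cs^{-a}$,
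\[\p\Big[\Big|\sum_{x\in T}(A_x^i-\E[A_x])\Big|>tNs^d\Big]\le2e^{-Nt^2/C}.\]
\end{lem}

\begin{proof}
Sample $A$ one block at a time. Each conditional law lies between $\mu^0_S$ and $\mu_S^1$, which provides the coupling. If $\Lambda_r(x)$ is contained in a block, then $|\E[A_x^i-A_x]|\lesssim(1+r)^{-a}$ by (M). Summation gives $\sum_{x\in U}|\E[A_x^i-A_x]|\lesssim Ns^{d-a}$. It remains to apply Hoeffding's inequality to the $N$ independent blocks.
\end{proof}

The second lemma turns a slow decay of autocorrelations into a bound on the marginals of $K$.

\begin{lem}\label{lem:dens}
Let $\nu$ be an FKG measure on $\{0,1\}^V$, and let $x,y\in V$. Assume that $\Var[P_tA_x]$ and $\Var[P_tA_y]$ are at most $(\tau/t)^\theta$ for all $t>0$, where $\tau\ge1$ and $0<\theta\le1$. Set $p_0:=2+2/\theta$. Then, for all $p\ge2p_0$,
\[N_{xy}(Z)^2\le C_\theta\,\tau^{2/p}\,\Cc(x,y)^{1-p_0/p}\,\|\partial_xZ\|_p^2.\]
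\end{lem}

\begin{proof}
Write $\Cc=\Cc(x,y)$. By Theorem~\ref{th:id}(a) we may assume $\Cc>0$. For $0\le s<t\le\infty$, set
\[g_{s,t}:=q_x(1-q_x)\int_s^t\partial_xP_uA_y\,du.\]
By Theorem~\ref{th:id}(b) and~\eqref{e:w}, we have $N_{xy}(Z)^2=\E[g_{0,\infty}|\partial_xZ|^2]$ and $0\le g_{s,t}\le t-s$. In addition, $\E[g_{0,\infty}]=\Cc$ and
\[\E[g_{s,\infty}]=\Cov[A_x;P_sA_y]=\Cov[P_{s/2}A_x;P_{s/2}A_y]\le(2\tau/s)^\theta.\]
For $g\ge0$, H\"older's inequality gives
\[\E[g|\partial_xZ|^2]\le\|g\|_\infty^{2/p}\,\E[g]^{1-2/p}\,\|\partial_xZ\|_p^2.\]
Let $T:=2\tau\Cc^{-1/\theta}$. We apply this bound to $g_{0,T}$, which has mean at most $\Cc$, and to each $g_{2^jT,2^{j+1}T}$, which has mean at most $2^{-j\theta}\Cc$. This yields
\[N_{xy}(Z)^2\le T^{2/p}\Cc^{1-2/p}\Big(1+\sum_{j\ge0}2^{-j\theta(1-p_0/p)}\Big)\|\partial_xZ\|_p^2.\]
The series is bounded for $p\ge2p_0$, and $T^{2/p}\Cc^{1-2/p}=(2\tau)^{2/p}\Cc^{1-p_0/p}$.
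\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:BL}]
We treat the two parts in turn.

\step1 Proof of (i).\\
Apply Theorem~\ref{th:id} to the law $\nu$ of $A|_{\Lambda_L}$. Call a configuration $\eta$ typical if
\[\Big|\sum_{x\in\Lambda_r(z)\cap\Lambda_L}(\eta_x-\E[A_x])\Big|\le\tfrac12r^{d-\gamma}\qquad\text{for all $z$ and all integers }r\ge R.\]
For large $r$ we may use Lemma~\ref{lem:block} with $s=\lceil\sqrt r\rceil$, $N\simeq r^{d/2}$, and $t\simeq r^{-\gamma}$. Since $d/2-2\gamma\ge3/4$, each of these conditions fails with probability $\lesssim\exp(-r^{3/4}/C)$. By a union bound, the probability $\varepsilon$ of not being typical satisfies $\varepsilon\lesssim L^de^{-2\sqrt R}$.

An increasing path uses at most one edge of $E_x$. By Theorem~\ref{th:id}(a) and (c), the paths that use one have $\Gamma_y$-mass $\Cc(x,y)$, and the paths with an atypical endpoint have mass at most $2\varepsilon$. If both endpoints $\eta^0\le\eta^1$ are typical, then every configuration on the path is $R$-close to $\eta^0$. Indeed, the number of differences in a box is at most the sum of $\eta^1-\eta^0$ over that box. The law of $\eta^0$ under $\Gamma_y$ is bounded by $\nu$, so H\"older's inequality gives
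\[N_{xy}(Z)^2\le\Cc(x,y)^{1-2/p}\|\partial_x^RZ\|_p^2+8\varepsilon\|Z\|_\infty^2.\]
Insert this into~\eqref{e:CS} and use $\partial_x^RZ\le2\|Z\|_\infty$. Each of the $\lesssim L^{2d}$ pairs $(x,y)$ contributes an error $\lesssim\sqrt\varepsilon\|Y\|_\infty\|Z\|_\infty$, and~\eqref{e:stable} follows.

\step2 Decay of autocorrelations.\\
Assume (R), and consider the dynamics for $\nu_n:=\mu^1_{\Lambda_n}$. We claim that
\begin{equation}\label{e:auto}
\Var_{\nu_n}[P_tA_x]\lesssim t^{-\theta},\qquad\theta:=\frac a{b+d+1},
\end{equation}
uniformly in $n\ge1$, $x\in\Lambda_{n/2}$, and $t>0$. We use a monotone comparison that goes back to Holley~\cite{Hol}. We may assume $t\ge1$. Let $r:=\lfloor t^{1/(b+d+1)}\rfloor$.

If $r>n/2$, then (R) bounds the variance by $\exp(-t/(Cn^b))\le\exp(-r/C)$, which suffices.

If $r\le n/2$, set $S:=\Lambda_r(x)\subset\Lambda_n$, and let $P_t^i$ be the heat-bath semigroup of $\mu^i_S$. The update probabilities of the three dynamics are ordered. Running them with the same clocks and the same uniform variables, we find for every $\eta$,
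\[P_t^0A_x(\underline0)\le P_tA_x(\eta)\le P^1_tA_x(\underline1),\]
where $\underline0$ and $\underline1$ are the constant configurations. These have probability at least $\kappa_0^{|S|}$ under $\mu_S^i$, so (R) gives
\[\big|P_t^iA_x(\underline i)-\mu_S^i[A_x=1]\big|\le\exp\big(Cr^d-t/(Cr^b)\big)\lesssim r^{-a}.\]
Together with (M), this shows that the oscillation of $P_tA_x$ is $\lesssim r^{-a}$, and~\eqref{e:auto} follows.

\step3 Proof of (ii).\\
Let $n$ be so large that $Y$ and $Z$ depend only on $\Lambda_{n/2}$. By~\eqref{e:CS}, \eqref{e:auto}, and Lemma~\ref{lem:dens}, inequality~\eqref{e:plain} holds for $\nu_n$, with a constant independent of $n$. The measure $\nu_n$ dominates the law of $A|_{\Lambda_n}$, and by (M) its one-site marginals converge to those of $A$. Hence $\nu_n$ converges locally to the law of $A$. The sum in~\eqref{e:plain} has a fixed finite number of nonzero terms, so we can pass to the limit.
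\end{proof}

\section{Examples}\label{sec:ex}

The following table lists the critical models to which Theorem~\ref{th:BL} applies.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Critical field}&\textbf{Key properties}&\textbf{Functional inequalities}\\
\hline
Ising, $d=2$&(M), (R), $\Cc\simeq|x-y|^{-1/4}$&\eqref{e:stable}, \eqref{e:plain}, $\pi(\ell)\simeq\ell^{-5/4}$\\
\hline
Ising, $d=3,4$&(M)&\eqref{e:stable}\\
\hline
Ising, $d\ge5$&(M), (R), $\Cc\lesssim|x-y|^{2-d}$&\eqref{e:stable}, \eqref{e:plain}, $\pi(\ell)\simeq\ell^{1-d}$\\
\hline
Random-cluster, $q=2$&(M), (R) for all $d\ge2$&\eqref{e:stable}, \eqref{e:plain}\\
\hline
\end{tabular}
\end{center}
\medskip

\subsection{Critical Ising model}

Let $\sigma$ be the nearest-neighbor ferromagnetic Ising model on $\Z^d$ at zero field and at the critical inverse temperature $\beta_c$. Then $A:=\frac12(1+\sigma)$ is an FKG field with $m=1$. The measures $\mu_S^1$ and $\mu_S^0$ are the Gibbs measures with plus and minus boundary conditions. The bounds on $\Cc$ in the table are classical~\cite{MW,Aiz}.

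\begin{prop}\label{prop:ising}
The critical Ising model satisfies \emph{(M)} for all $d\ge2$, and \emph{(R)} for $d=2$ and $d\ge5$.
\end{prop}

\begin{proof}
Condition (M) says that the magnetization at the center of a box with plus boundary condition decays like a power of the radius. For $d=2$ this follows from~\cite{DHN}. For $d\ge4$ it is proved in~\cite{EGPS}, and for $d=3$ it is a recent result of Pei~\cite[Theorem~1.2]{Pei}.

For $d=2$, Lubetzky and Sly~\cite{LS} proved that the critical relaxation time in a square is polynomial in its side, for any boundary condition. This gives (R).

For $d\ge5$, we use~\cite[Theorem~1.1]{BD}. For any external field, hence for any boundary condition, it bounds the relaxation time in $\Lambda_r$ by $C\exp(C\int_0^{\beta_c}\chi_s\,ds)$. Here $\chi_s$ is the zero-field susceptibility in $\Lambda_r$ at inverse temperature $s$, with free boundary condition. By~\cite{Aiz} we have $\chi_s\le\min\{C/(\beta_c-s),|\Lambda_r|\}$, and (R) follows.
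\end{proof}

\subsection{Critical random-cluster model}

Take $m=d$, and let the site $(z,j)$ stand for the bond of $\Z^d$ that leaves $z$ in the $j$th positive direction. The random-cluster measure with $q=2$ at its critical point is an FKG field~\cite{Gri}. For a box $S$, the measures $\mu_S^1$ and $\mu_S^0$ are the wired and free measures.

\begin{prop}
The critical random-cluster model with $q=2$ satisfies \emph{(M)} and \emph{(R)} for all $d\ge2$.
\end{prop}

\begin{proof}
The wired and free measures in a box can be coupled so that they agree on every bond whose endpoints are not connected to the boundary in the wired configuration. By the Edwards--Sokal coupling, the probability of such a connection is a magnetization with plus boundary condition. Hence (M) follows from Proposition~\ref{prop:ising}; see also~\cite[Proposition~1.4]{Pei}.

Guo and Jerrum~\cite{GJ} proved that, for $q=2$, the single-bond dynamics on any finite graph mixes in a time polynomial in the size of the graph. Their Metropolis rates are comparable to the heat-bath rates. We apply this to the box, and to the box with its wired vertices identified, and obtain (R).
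\end{proof}

\begin{rem}
Any FKG measure with relaxation time at most $\tau$, where $\tau\ge1$, satisfies the assumption of Lemma~\ref{lem:dens} with $\theta=1$. Thus, for $p\ge8$ and a universal constant $C$,
\[|\Cov[Y;Z]|\le C\tau^{2/p}\sum_{x,y}\Cc(x,y)^{1-4/p}\|\partial_xY\|_p\|\partial_yZ\|_p.\]
For the random-cluster model with $q=2$ on an arbitrary graph with $n$ bonds, at any fixed temperature, \cite{GJ} shows that the factor $\tau^{2/p}$ is bounded as soon as $p\ge\log n$.
\end{rem}

\subsection{Failure of the usual multiscale inequalities}

\begin{theor}\label{th:no}
Let $A$ be the critical Ising model in dimension $d\ge2$.
\begin{enumerate}[(i)]
\item There is no summable weight for which~\eqref{i:osc} holds for all local $Z$.
\item There is no $\beta>d-2$ for which all local $Z$ satisfy
\begin{equation}\label{e:false}
\Var[Z]\lesssim\sum_{x,y}(1+|x-y|)^{-\beta}\|\partial_xZ\|_2\|\partial_yZ\|_2.
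\end{equation}
\end{enumerate}
\end{theor}

On the lattice, the functional derivative of~\cite{DG} on a set $S$ becomes $\sum_{x\in S}|\partial_xZ|$. The corresponding multiscale Poincar\'e inequality with weight $C(\ell+1)^{-\beta-1}$ implies~\eqref{e:false}. For $d=2$ it is therefore false for every $\beta>0$. Part~(ii) is a variant of the lower bound $z\ge2$ on the dynamical exponent, cf.~\cite{MSW}.

\begin{proof}
We use two classical facts. By Simon's inequality~\cite{Sim}, $\sum_{|x|=r}\Cc(0,x)\gtrsim1$ for all integers $r\ge0$. By Newman's Gaussian bound~\cite{New75}, every finite sum $S$ of spins satisfies $\E[e^{tS}]\le e^{t^2\Var[S]/2}$ for $t\in\R$.

\step1 Proof of (i).\\
The idea is to truncate the magnetization on all scales at once. For a dyadic cube $D$ of side $2^k$, let $S_D:=\sum_{x\in D}\sigma_x$ and $v_k:=\Var[S_D]$. Simon's inequality gives $v_k\gtrsim2^{k(d+1)}$, so the sequence $2^{-k(d+1/2)}v_k$ is unbounded. There are thus infinitely many $n$ such that
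\[v_{n-j}\le2^{-j(d+1/2)}v_n\qquad\text{for all }0\le j\le n.\]
Fix such an $n$ and a dyadic cube $D_0$ of side $2^n$. Given $M\ge1$, set $t_j:=M2^{-jd/2-j/8}\sqrt{v_n}$.

For dyadic cubes $D\subset D_0$ of side $2^{n-j}$, we define $Z_D$ recursively as the projection onto $[-t_j,t_j]$ of the sum of $Z_{D'}$ over the $2^d$ children $D'$ of $D$. For a single site we project the spin. Let $Z:=Z_{D_0}/\sqrt{v_n}$, so that $|Z|\le M$.

We have $Z=S_{D_0}/\sqrt{v_n}$ unless $|S_D|>t_j$ for some $j$ and some $D$ of side $2^{n-j}$. By the Gaussian bound, this has probability at most
\[\varepsilon_M:=2\sum_{j\ge0}2^{jd}\exp\big(-\tfrac12M^22^{j/4}\big).\]
Hence $\|Z-S_{D_0}/\sqrt{v_n}\|_2\lesssim M\varepsilon_M^{1/4}$. We can therefore fix $M$, independently of $n$, so that $\Var[Z]\ge\frac12$.

Projections are $1$-Lipschitz. Any modification inside a dyadic cube of side $2^{n-j}$ thus changes $Z$ by at most $2t_j/\sqrt{v_n}$. A box of radius $2^k$ meets at most $3^d$ dyadic cubes of side $2^k$. For $k=n-j\le n$, the squared oscillation of $Z$ on such a box is then $\lesssim2^{-jd-j/4}$, and it vanishes for all but $\lesssim2^{nd}$ centers. For $k>n$, it is at most $4M^2$, and it vanishes for all but $\lesssim2^{kd}$ centers. The right-hand side of~\eqref{i:osc} is therefore
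\[\lesssim\sum_{k\le n}\pi_k2^{-(n-k)/4}+\sum_{k>n}\pi_k.\]
This tends to $0$ as $n\uparrow\infty$, which proves (i).

\step2 Derivatives spread at most diffusively.\\
Let $P_t$ now be the infinite-volume heat-bath semigroup. We claim that
\begin{equation}\label{e:davies}
\|\partial_xP_sA_0\|_2\lesssim e^{-|x|/\sqrt t}\qquad\text{for all }t\ge1\text{ and }0\le s\le t.
\end{equation}
We apply Davies' method~\cite{Dav} to the operator $H$ associated with $\mu^1_{\Lambda_n}$.

If $x\ne y$ are not neighbors, then~\eqref{e:four} consists of equalities, so $Q$ vanishes on $E_x\times E_y$ by~\eqref{e:entries}. If they are neighbors, each $e\in E_x$ interacts with at most two edges $e'\in E_y$, and $|Q(e,e')|\le w(e)\wedge w(e')$. Let $\psi(e):=|x|/\sqrt t$ for $e\in E_x$. By symmetry of $Q$ and positivity of $H$, we get for all $\omega$,
\[\langle e^\psi\omega,He^{-\psi}\omega\rangle=\sum_{e,e'}Q(e,e')\cosh\big(\psi(e)-\psi(e')\big)\,\omega(e)\omega(e')\ge-\frac Ct\langle\omega,\omega\rangle.\]
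By Gr\"onwall's inequality, the norm of $e^\psi\exp(-sH)\one_{E_0}$ is bounded uniformly in $n$ and $s\le t$. In view of~\eqref{e:inter} and~\eqref{e:w}, this is~\eqref{e:davies} for the semigroup $P_s^{(n)}$ of $\mu^1_{\Lambda_n}$.

By finite speed of propagation~\cite[Chapter~I]{Lig}, the local functions $P_s^{(n)}A_0$ converge uniformly to $P_sA_0$, and $\|\partial_xP_s^{(n)}A_0\|_\infty\le e^{Cs-|x|}$. This proves~\eqref{e:davies}. It also shows that~\eqref{e:false}, if true, extends to $Z=P_tA_0$.

\step3 Proof of (ii).\\
Assume~\eqref{e:false}, without loss of generality with $d-2<\beta<d$. Choose $\delta>0$ such that $(d-\beta)(\frac12+\delta)\le1-\delta$. The function $v(t):=\Var[P_tA_0]$ satisfies $-v'(t)\simeq\sum_x\|\partial_xP_tA_0\|_2^2$.

Apply~\eqref{e:false} to $P_tA_0$, and set $r:=t^{1/2+\delta}$. The pairs $x,y\in\Lambda_r$ contribute $\lesssim r^{d-\beta}|v'(t)|$. By~\eqref{e:davies}, the other pairs contribute less than any negative power of $t$. Hence, for all $N$ and $t\ge1$,
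\[v(t)\le-Ct^{1-\delta}v'(t)+C_Nt^{-N-2}.\]
It follows that $(t^Nv)'\le C_Nt^{-2}$ for large $t$, so $v$ decays faster than any power. Finally, by~\eqref{e:davies},
\[\Cc(0,x)=\Cov[A_x;P_tA_0]+\int_0^t\E[q_x(1-q_x)\partial_xP_sA_0]\,ds\lesssim v(t)^{1/2}+te^{-|x|/\sqrt t}.\]
With $t=|x|$, we find that $\Cc(0,x)$ decays faster than any power. This contradicts Simon's inequality.
\end{proof}

\section{Application to stochastic homogenization}\label{sec:hom}

Let $\ab_0$ map $\{0,1\}^m$ to symmetric $d\times d$ matrices, with $\Id\le\ab_0\le\lambda\Id$. Let $\delta$ be the diameter of its range in operator norm. A configuration $A$ defines the coefficient field $\ab:=\ab_0(A_{(z,1)},\ldots,A_{(z,m)})$ on each cell $Q_z:=z+[0,1)^d$. The apparent conductivity of the sample $[0,L)^d$ is the symmetric matrix $\bar\ab_L$ given by
\begin{equation}\label{e:aL}
\xi\cdot\bar\ab_L\xi:=\min_{\phi\ L\text{-periodic}}\ \fint_{[0,L)^d}(\nabla\phi+\xi)\cdot\ab(\nabla\phi+\xi).
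\end{equation}
We fix a unit vector $\xi$ and write $\phi_A$ for the minimizer. Let $I_L$ be the set of sites of $I$ in the sample.

\begin{theor}\label{th:hom}
Let $A$ be an FKG field satisfying \emph{(M)}, for instance any of the fields of Section~\ref{sec:ex}. For all powers of two $L\ge8$,
\[\Var[\xi\cdot\bar\ab_L\xi]\lesssim\delta^2(\log L)^{4d}\,\Var\Big[L^{-d}\sum_{x\in I_L}A_x\Big].\]
\end{theor}

\begin{rem}
For $m=1$ and $\ab=(1+\delta A)\Id$, we have $\xi\cdot\bar\ab_L\xi=1+\delta L^{-d}\sum_{x\in I_L}A_x+O(\delta^2)$. Among bounds that are uniform in $\delta$, only the logarithmic factor can thus be improved.
\end{rem}

The proof uses the following regularity estimate, which is stable under sparse modifications of the medium.

\begin{lem}\label{lem:reg}
In the setting of Theorem~\ref{th:hom}, for each cell $Q_z\subset[0,L)^d$ there is a random variable $X\ge0$ with $\p[X>t]\lesssim e^{-\sqrt t/C}$ such that, for all $R\ge1$ and all $A'$ that are $R$-close to $A$,
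\[\int_{Q_z}|\nabla\phi_{A'}+\xi|^2\lesssim(R+X)^d.\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
Let $Z:=\xi\cdot(\bar\ab_L-\ab_0(0))\xi$, so that $|Z|\le\delta$. Suppose that $A'$ and $A''$ differ at a single site $x$, in the cell $Q_z$. The energy estimate for $\phi_{A''}-\phi_{A'}$ gives $\int_{Q_z}|\nabla\phi_{A''}+\xi|^2\lesssim\int_{Q_z}|\nabla\phi_{A'}+\xi|^2$. Using each minimizer as a competitor for the other in~\eqref{e:aL}, we deduce
\[|\partial_xZ(A')|\lesssim\delta L^{-d}\int_{Q_z}|\nabla\phi_{A'}+\xi|^2.\]
Choose $p:=\log L$ and $R:=(4d\log L)^2$. By Lemma~\ref{lem:reg},
\[\|\partial_x^RZ\|_p\lesssim\delta L^{-d}(R+p^2)^d\lesssim\delta L^{-d}(\log L)^{2d}.\]
For this choice of $p$, we have $\Cc(x,y)^{1-2/p}\lesssim\Cc(x,y)+L^{-d}$. Theorem~\ref{th:BL}(i) then gives
\[\Var[Z]\lesssim\delta^2(\log L)^{4d}\Big(L^{-2d}\sum_{x,y\in I_L}\Cc(x,y)+L^{-d}\Big).\]
Since $\Cc\ge0$ and $\Cc(x,x)\gtrsim1$, the second term is controlled by the first.
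\end{proof}

\appendix
\section{Proof of the regularity estimate}\label{app}

We compare the medium with one of finite range of dependence, and then run the Campanato iteration of Armstrong and Smart~\cite{AS}. Let $\|\cdot\|_{B}$ denote the averaged $L^2$ norm on a ball $B$, and let $(u)_B$ be the mean of $u$ on $B$.

We use the following consequence of~\cite[Proposition~3.2]{AKM}. Let $\mathbf b$ be a symmetric $\Z^d$-stationary coefficient field with $\Id\le\mathbf b\le\lambda\Id$ and unit range of dependence. There are $\alpha>0$ and $C$, depending only on $d$ and $\lambda$, such that for each $\rho\ge1$ the following holds with probability at least $1-2e^{-\rho/C}$. For every solution of $\nabla\cdot\mathbf b\nabla u=0$ in $B_\rho$, there is a solution $h$ of the homogenized equation in $B_{\rho/2}$ with
\begin{equation}\label{e:AKM}
\|u-h\|_{B_{\rho/2}}\le C\rho^{-\alpha}\|u-(u)_{B_\rho}\|_{B_\rho}.
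\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
All balls are centered at $z$. Let $\ab'$ be the coefficient field of $A'$ on $[0,L)^d$, extended periodically.

\step1 Harmonic approximation.\\
Given $C_0$ and $\alpha_0>0$, call a scale $\rho\le L/4$ \emph{good} for $A$ if the following holds. For every $A'$ that is $\rho$-close to $A$, and every solution of $\nabla\cdot\ab'\nabla u=0$ in $B_\rho$, there is a function $h$ with
\begin{equation}\label{e:harm}
\|u-h\|_{B_{\rho/4}}\le C_0\rho^{-\alpha_0}\|u-(u)_{B_\rho}\|_{B_\rho}
\end{equation}
that solves in $B_{\rho/4}$ an equation with constant coefficients between $\Id$ and $\lambda\Id$. We claim that, for suitable $C_0$ and $\alpha_0$, each scale $\rho$ is good with probability at least $1-Ce^{-\sqrt\rho/C}$.

We may assume that $\rho$ is large. Let $s$ be the power of two with $s\le\sqrt\rho<2s$, which divides $L$. The $N\simeq\rho^{d/2}$ dyadic blocks of side $s$ that meet $B_\rho$ are distinct modulo $L$. Apply Lemma~\ref{lem:block} to their representatives in the sample, with $t\simeq s^{-a}$. Outside an event of probability $Ce^{-\sqrt\rho/C}$, the fields $A^0\le A\le A^1$ differ on $\lesssim\rho^{d-a/2}$ sites of these blocks.

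Let $\ab^1$ be the coefficient field on $B_\rho$ defined by $A^1$. Modulo $L$, the ball $B_\rho$ is covered by a bounded number of boxes of radius $\lceil\rho\rceil$. Outside the above event, for every $A'$ that is $\rho$-close to $A$, the set $\{\ab'\ne\ab^1\}$ thus occupies a fraction $\lesssim\rho^{-\gamma}$ of $B_\rho$.

Given $u$, let $u^1$ solve $\nabla\cdot\ab^1\nabla u^1=0$ in $B_{\rho/2}$ with $u^1=u$ on the boundary. Poincar\'e's inequality and the energy estimate give the first inequality below. H\"older's inequality, Meyers' estimate, and Caccioppoli's inequality give the second, for some $c>0$:
\[\|u-u^1\|_{B_{\rho/2}}\lesssim\rho\,\|\one_{\ab'\ne\ab^1}\nabla u\|_{B_{\rho/2}}\lesssim\rho^{-c}\|u-(u)_{B_\rho}\|_{B_\rho}.\]
On $B_\rho$, the field $\ab^1$ has the law of a field with i.i.d.\ blocks of side $s$. After translation by $z$ and rescaling by $ds$, such a field is $\Z^d$-stationary and has unit range of dependence. Outside a further event of probability $Ce^{-\sqrt\rho/C}$, estimate~\eqref{e:AKM} therefore applies to every such $u^1$, with relative error $\lesssim\rho^{-\alpha/2}$. This proves the claim.

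\step2 Iteration.\\
Let $\rho_j:=\vartheta^jL/4$, where $\vartheta\in(0,\frac18)$ is a constant chosen below. Let $X$ be the largest scale $\rho_j\ge1$ that is not good, with $X:=0$ if there is none. By Step~1 and a union bound, $X$ has the required tail.

Let $A'$ be $R$-close to $A$, and set $u(y):=\phi_{A'}(y)+\xi\cdot y$. Then $\nabla\cdot\ab'\nabla u=0$ in $\R^d$, and $\fint_{[0,L)^d}|\nabla u|^2\le\lambda$. Let $X_0$ be a large constant, and let $J$ be the first index with $\rho_J\le\max\{X,R,X_0\}$. If $J=0$, the conclusion follows from this energy bound. We thus assume $J\ge1$, and note that~\eqref{e:harm} applies to $u$ at all scales $\rho_j$ with $j<J$.

Let $\ell_j$ be the best affine approximation of $u$ in $L^2(B_{\rho_j})$, and set
\[G_j:=\rho_j^{-1}\|u-\ell_j\|_{B_{\rho_j}},\qquad D_j:=\rho_j^{-1}\|u-(u)_{B_{\rho_j}}\|_{B_{\rho_j}}\simeq G_j+|\nabla\ell_j|.\]
For $j<J$, the interior $C^2$ estimate for $h-\ell_j$ and~\eqref{e:harm} give
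\[G_{j+1}\le C\vartheta G_j+C_\vartheta\rho_j^{-\alpha_0}D_j.\]
Fix $\vartheta$ so that $C\vartheta\le\frac12$. Summing over $j$, and using $|\nabla\ell_{j+1}-\nabla\ell_j|\lesssim G_j$, we obtain
\[\max_{j\le J}D_j\lesssim D_0+\sum_{j\le J}G_j\lesssim D_0+X_0^{-\alpha_0}\max_{j\le J}D_j.\]
For $X_0$ large enough the last term can be absorbed, so that $D_J\lesssim D_0\lesssim1$. We may also assume $\vartheta X_0\ge2\sqrt d$, so that $Q_z\subset B_{\rho_J/2}$. Caccioppoli's inequality then yields
\[\int_{Q_z}|\nabla u|^2\lesssim\rho_J^dD_J^2\lesssim(R+X)^d.\qedhere\]
\end{proof}

\end{document}
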